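\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\Sc}{\mathcal{S}_c}
\newcommand{\Dc}{\mathcal{D}_c}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\LE}{\mathcal{LE}}
\newcommand{\Lsm}{\mathcal{L}^{\mathrm{sm}}}
\newcommand{\LEsm}{\mathcal{LE}^{\mathrm{sm}}}
\newcommand{\id}{\mathrm{id}}

\title{Isotropic skeletons and parametrized rulings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Biran decomposition splits a symplectic 4--manifold into an isotropic
skeleton $L$ and a disc bundle over a symplectic surface $\Sigma$. Coffey
proved that the symplectomorphism group has the weak homotopy type of the
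orbit of $(L,\Sigma)$. We give a short proof. The disc bundle is completed to
a sphere bundle on which the symplectic form is allowed to degenerate, and
symplectomorphisms are recovered from normalized parametrizations of
holomorphic fibers. This avoids symplectic cutting, the inflation lemma and
the analysis of the stabilizer of $\Sigma$. The same argument shows that the
possible positions of $\Sigma$ form a weakly contractible space, a fact due to
Coffey in genus 0 and to Hind and Ivrii in general.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Diffeomorphisms of the disc}

By theorems of Smale and Moser, the compactly supported area preserving
diffeomorphisms of an open disc form a contractible group. We recall a well
known explanation, as motivation only. Complete the disc to the Riemann
sphere $(S^2,j)$. An element $g$ of the group can be read off from the complex
structure $g_*j$ and the point $g(0)$: it is the only conformal map
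$(S^2,j)\to(S^2,g_*j)$ which is tangent to the identity at $\infty$ and sends
$0$ to $g(0)$. Complex structures and points of the disc range over
contractible spaces, so any sphere in the group bounds a ball of conformal
maps. One cuts these off near $\infty$ and restores the area form by Moser's
method.

In this paper we carry out the same steps in the fibers of a disc bundle.

\subsection{Biran decompositions and Coffey's theorem}

Biran \cite{Biran} showed that a closed K\"ahler manifold with rational
K\"ahler class is the disjoint union of an isotropic cell complex $L$ and a
standard symplectic disc bundle $E$ over a hypersurface $\Sigma$. Coffey
\cite{Coffey} proved that in dimension 4 the orbit of $(L,\Sigma)$ captures the
weak homotopy type of the symplectomorphism group. His general statement
involves germs along $L$, and appears below as Theorem \ref{main}. For a smooth
skeleton the germs are not needed.

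\begin{definition}\label{spaces}
Let $(M,\omega)$ be a closed connected symplectic 4--manifold with a
decomposition $(L,E\to\Sigma)$. By a \emph{surface} in $M$ we shall mean a
closed, embedded, unparametrized symplectic surface with the same area as
$\Sigma$.
\begin{enumerate}
\item $\cS$ is the symplectomorphism group of $M$.
\item $\cE$ is the space of surfaces contained in $E$. (In \cite{Coffey} it is
called $\mathcal{E}mb_\omega(\Sigma,E)$.)
\item If $L$ is a smooth Lagrangian submanifold, $\Lsm$ is the space of
embeddings $g|_L$ with $g\in\cS$, and $\LEsm$ is the space of pairs
$(\iota,S)$ with $\iota\in\Lsm$ and $S$ a surface missing $\iota(L)$.
\end{enumerate}
\end{definition}

\begin{theorem}[The case of a smooth skeleton]\label{smooth}
Suppose that $L$ is a smooth Lagrangian submanifold. Then
$g\mapsto(g|_L,g(\Sigma))$ is a weak homotopy equivalence $\cS\to\LEsm$, and
$\LEsm\to\Lsm$ is a Serre fibration with fiber $\cE$. This fiber is weakly
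contractible, so $\cS\to\Lsm$ is a weak homotopy equivalence as well.
\end{theorem}

Coffey used this to determine the homotopy types of spaces of Lagrangian
embeddings $\mathbb{RP}^2\to\mathbb{CP}^2$ and $S^2\to S^2\times S^2$.

\subsection{Earlier proofs}

The proof in \cite{Coffey} exhausts $E$ by smaller disc bundles and closes each
of them up by a symplectic cut. It then identifies the stabilizer of $\Sigma$
with a group of fibered diffeomorphisms, through a chain of fibrations. This
uses McDuff's inflation lemma \cite{McDuff01} with parameters (see \cite{CPP}
for a complete proof of its tame version), and a study of the tame almost
complex structures preserving two plane fields. A second moduli space, of
holomorphic sections through prescribed points, shows that $\cE$ is
contractible when $\Sigma$ is a sphere.

The closest later work is that of Hind and Ivrii \cite{HI}. They proved that
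$\cE$ is contractible in every genus, and in doing so replaced inflation by an
explicit deformation of the symplectic form near a section
\cite[Proposition 7.1]{HI}. They too work on a symplectic cut, where the
holomorphic foliation must first be straightened through symplectic
foliations. They also show that the symplectomorphisms fixing a neighborhood of
a section form a contractible group \cite[Lemma 9.1]{HI}, but for this they
quote Coffey's computation of the stabilizer. In genus 0 the contractibility of
that group can also be deduced from the work of Abreu and McDuff, as noted in
\cite{HPW}.

We therefore claim novelty only for the proof. It is shorter for two reasons.
\begin{enumerate}
\item We compactify all of $E$, and let $\omega$ degenerate along the section
$Z$ at infinity. No limit over cuts is needed. The class of $\omega$ is
integral and the fiber has area 1, so one line of arithmetic excludes bubbling.
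Since the kernel of $\omega$ along $Z$ is $TZ$, an ordinary cut-off near $Z$
keeps the fibers symplectic.
\item We use the holomorphic parametrizations of the fibers, and not only the
foliation they form. Suitably normalized, these give back the symplectomorphism
from which one started. One construction then contracts both $\cE$ and the
compactly supported symplectomorphisms of $E$. The stabilizer of $\Sigma$,
spaces of fibrations, pairs of plane fields and the second moduli space never
appear.
\end{enumerate}

The other ideas are borrowed. The plan of rebuilding a diffeomorphism from
holomorphic spheres and correcting it by Moser's method is the one Gromov used
for $S^2\times S^2$ and $\mathbb{R}^4$; see \cite{Gromov} and
\cite[Section 9.5]{MS}. Holomorphic rulings are due to Gromov and McDuff
\cite{Gromov,McDuff90}. The soft diffeomorphisms of Section \ref{sec:soft} are
a variant of Coffey's, and the deformation of forms used there is that of Hind
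and Ivrii, written as a convex combination. It rests on Thurston's construction
\cite{Thurston}. We prove all of these steps. From the theory of holomorphic
curves we quote only the three basic facts listed in Section \ref{sec:curves}.

\section{Definitions and the general statement}

\subsection{Decompositions}

Rescaling $\omega$ changes none of our spaces, so we build the usual
normalization into the definition.

\begin{definition}
A \emph{decomposition} $(L,E\to\Sigma)$ of a closed connected symplectic
4--manifold $(M,\omega)$ consists of a closed symplectic submanifold $\Sigma$
Poincar\'e dual to $[\omega]$, a compact embedded isotropic cell complex $L$,
and an identification of $E=M\setminus L$ with the open unit disc bundle in the
normal bundle $\pi\colon N\to\Sigma$, under which $\Sigma$ is the zero section
and
\[ \omega=\pi^*\sigma+d(r^2\alpha). \]
Here $\sigma=\omega|_\Sigma$, $r$ is a Hermitian norm, and $\alpha$ is a
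unitary connection form with integral 1 around each circle and
$d\alpha=-\pi^*\sigma$.
\end{definition}

As $L$ has codimension at least 2, $E$ and $\Sigma$ are connected. We put
\[ k=\Sigma\cdot\Sigma=\int_\Sigma\sigma>0. \]
The condition on $d\alpha$ follows from the others. Indeed, if
$d\alpha=-\pi^*\kappa$, nondegeneracy of $\omega$ for all $r<1$ gives
$\kappa\le\sigma$, and both forms have integral $k$.

\subsection{Conventions}

Spaces of maps and submanifolds carry the $C^\infty$ topology. As in
\cite{Coffey}, homotopy equivalence and contractibility are meant in the weak
sense. A \emph{family} is continuous and is parametrized by a compact
polyhedron. When a condition on a family holds near a set, or outside a compact
set, the neighborhood or the compact set is independent of the parameter. The
letter $B$ denotes a closed ball of positive dimension with center $0$.

We write $\Dc$ for the compactly supported diffeomorphisms of $E$, and
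$\Sc\subset\Dc$ for the symplectic ones. Families in these groups have a common
compact support. Thus $\Sc$ is the subgroup of $\cS$ which is the identity near
$L$. Since $H_2(E;\mathbb{Z})$ is generated by $[\Sigma]$, every member of
$\cE$ is homologous to $\Sigma$.

\subsection{Germs and the main theorem}

Spaces of germs are best treated as simplicial sets. Let $\Delta_n$ be the
$n$--simplex, $\Delta(Y)$ the singular complex of a space $Y$, and $|\cdot|$
geometric realization. We identify $Y$ with $|\Delta(Y)|$ by the canonical weak
equivalence.

\begin{definition}[Coffey]
An $n$--simplex of $\cL$ is a family $\phi_x\colon U\to M$, $x\in\Delta_n$, of
symplectic embeddings of a neighborhood $U$ of $L$, each of which extends to an
element of $\cS$. Families which agree near $L$ are identified. An
$n$--simplex of $\LE$ is an $n$--simplex $\phi$ of $\cL$ together with a family
of surfaces $S_x$ such that $S_x$ misses $\phi_x(L)$. Faces and degeneracies
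are induced by those of $\Delta_n$.
\end{definition}

The \emph{orbit map} $\Delta(\cS)\to\LE$ sends a family $g_x$ to its germ along
$L$ together with the surfaces $g_x(\Sigma)$.

\begin{theorem}[Main theorem]\label{main}
For every decomposition $(L,E\to\Sigma)$ of $(M,\omega)$, the orbit map is a
weak homotopy equivalence between $\cS$ and $|\LE|$. The forgetful map
$|\LE|\to|\cL|$ is a Serre fibration with fiber $\cE$. The space $\cE$ is
contractible, whatever the genus of $\Sigma$.
\end{theorem}

This is the main theorem of \cite{Coffey}, where the last assertion is made in
genus 0.

\section{Reduction to a problem on the disc bundle}

In this section we deduce Theorems \ref{main} and \ref{smooth} from the
following statement, whose proof occupies Sections
\ref{sec:soft}--\ref{sec:proof}.

\begin{proposition}[Problem on the disc bundle]\label{disc}
The spaces $\Sc$ and $\cE$ are contractible. That is, any family in either of
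them parametrized by $\partial B$ extends over $B$.
\end{proposition}

\subsection{Compactification without cutting}

Identify the whole line bundle $N$ with $E$ by $v\mapsto v/\sqrt{1+|v|^2}$.
Then $r^2$ becomes $\mu=|v|^2/(1+|v|^2)$, and
\begin{equation}\label{omega}
\omega=d\mu\wedge\alpha+(1-\mu)\,\pi^*\sigma .
\end{equation}
Add a point $\infty_z$ to each fiber $N_z$. We obtain a bundle
$\pi\colon X\to\Sigma$ of Riemann spheres $X_z$, with a section at infinity
$Z=\{\mu=1\}$ and $E=X\setminus Z$. Elements of $\Dc$ extend to $X$ by the
identity.

The connection defines a horizontal distribution on $X$, tangent to $Z$. The
form $d\mu\wedge\alpha$ has this distribution as its kernel, and is the
Fubini--Study form of area 1 on each fiber. Hence $\omega$ extends to a smooth
closed form on $X$. \emph{Along $Z$ its kernel is $TZ$.}

Let $F$ be the class of a fiber. Then $F$ and $Z$ form a basis of
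$H_2(X;\mathbb{Z})$, and
\begin{gather*}
F\cdot F=0,\qquad F\cdot Z=1,\qquad Z\cdot Z=-k,\qquad [\Sigma]=Z+kF,\\
\omega(F)=1,\qquad \omega(Z)=0.
\end{gather*}
An element of $\Sc$ preserves the classes of $Z$ and $\Sigma$, and therefore
$F$.

Let $\Omega$ be the affine space of closed 2--forms on $E$ which equal $\omega$
outside a compact set and have integral $k$ over $\Sigma$. We use Moser's
theorem in the following form. The routine proof is in the Appendix.

\begin{lemma}[Moser]\label{moser}
Let $\tau_{b,t}\in\Omega$, $t\in[0,1]$, be a family of paths of symplectic
forms. There is a family $\psi_{b,t}\in\Dc$ with $\psi_{b,0}=\id$ and
$\psi_{b,t}^*\tau_{b,t}=\tau_{b,0}$. Values of $b$ with the same path of forms
have the same path $\psi_{b,t}$.
\end{lemma}

\subsection{Extending germs}

\begin{lemma}\label{extend}
Let $\phi_{b,t}\colon U\to M$, $t\in[0,1]$, be a family of symplectic
embeddings of a neighborhood of $L$, and let $g_b\in\cS$ be a family equal to
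$\phi_{b,0}$ near $L$. Then there is a family $g_{b,t}\in\cS$, equal to
$\phi_{b,t}$ near $L$, with $g_{b,0}=g_b$.
\end{lemma}

\begin{proof}
For $a$ close to 1, the compact domain $W=M\setminus\{\mu<a\}$ lies in $U$, and
$g_b=\phi_{b,0}$ on $W$. Restriction from diffeomorphisms of $M$ to smooth
embeddings of $W$ is a fibration, by the isotopy extension theorem of Palais
and Cerf \cite{Palais,Cerf}. So $\phi_{b,t}|_W$ extends to a family of
diffeomorphisms $h_{b,t}$ with $h_{b,0}=g_b$. The forms
$\tau_{b,t}=h_{b,t}^*\omega$ equal $\omega$ on $W$ and are cohomologous to
$\omega$ on $M$. Their restrictions to $E$ thus lie in $\Omega$, and
$\tau_{b,0}=\omega$. Apply Lemma \ref{moser} and put
$g_{b,t}=h_{b,t}\psi_{b,t}$.
\end{proof}

In particular every simplex $\phi$ of $\cL$ lifts to $\Delta(\cS)$: apply the
lemma to $\phi_{(1-t)x_0+tx}$, where $x_0$ is a vertex. So it does not matter
whether, in the definition of $\cL$, the extensions are required to depend
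continuously on $x$.

\subsection{Proof of Theorem \ref{main}}

Let $p\colon\Delta(\cS)\to\cL$ and $q\colon\LE\to\cL$ be the natural maps. We
claim that, for either map, any lift of the boundary of a simplex $\phi$ of
$\cL$ extends to a lift of $\phi$.

Choose a family $g_x\in\cS$, $x\in\Delta_n$, with germ $\phi$. The lifts of
$\phi$ through $p$ are exactly the families $g_x\gamma_x$ with $\gamma_x$ a
family in $\Sc$. Its lifts through $q$ are exactly the families $g_x(S_x)$ with
$S_x$ a family in $\cE$. The same descriptions hold over $\partial\Delta_n$, so
the claim follows from Proposition \ref{disc}.

A simplicial map with this lifting property is a Kan fibration and a weak
equivalence, and the realization of a Kan fibration is a Serre fibration
\cite[Chapter I, Sections 10--11]{GJ}. The fiber of $q$ over the germ of the
identity is $\Delta(\cE)$, and $\cE$ is contractible by Proposition \ref{disc}.
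Finally $p$ is the orbit map followed by $q$, so the orbit map is a weak
equivalence. \qed

\subsection{A smooth skeleton: Proof of Theorem \ref{smooth}}

By Weinstein's theorem we may identify a neighborhood of $L$ with a
neighborhood of the zero section of $T^*L$.

First, $\cS\to\Lsm$ is a Serre fibration. This property is local in the base,
so by homogeneity we may work near the inclusion of $L$. A Lagrangian embedding
$\iota$ close to the inclusion is uniquely of the form $\theta\circ u$, with
$u$ a diffeomorphism of $L$ and $\theta$ a closed 1--form. It has a canonical
symplectic extension $\hat\iota$ near $L$: the cotangent lift of $u$, followed
by translation by $\theta$. Given a homotopy $\iota_{b,t}$ of such embeddings
and a lift $g_b$ of $\iota_{b,0}$, we lift the homotopy by applying Lemma
\ref{extend} to $\hat\iota_{b,t}\,\hat\iota_{b,0}^{-1}\,g_b$.

Next, its fiber is contractible. Let $g_b\in\cS$, $b\in\partial B$, fix $L$
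pointwise. In cotangent coordinates write $g_b(x,y)=(Q(x,y),P(x,y))$. Then
$Q(x,0)=x$ and $P(x,0)=0$, and $\partial_yP(x,0)=I$ because $g_b$ is
symplectic. Conjugating by the dilation $y\mapsto ty$ gives symplectic
embeddings
\[ (x,y)\mapsto\bigl(Q(x,ty),\,t^{-1}P(x,ty)\bigr),\qquad 0<t\le 1, \]
of a fixed small neighborhood of $L$. They fix $L$, and converge smoothly to
the inclusion as $t\to0$. Lemma \ref{extend}, with $t$ running from 1 to 0,
deforms $g_b$ within the fiber to a family in $\Sc$. That family contracts by
Proposition \ref{disc}. Hence the surjection $\cS\to\Lsm$ is a weak
equivalence.

Finally, any cube in $\Lsm$ lifts to $\cS$, and the lift identifies the
pull-back of $\LEsm$ with the product of the cube and $\cE$. So $\LEsm\to\Lsm$
is a Serre fibration with contractible fiber $\cE$. It follows that
$\cS\to\LEsm$ is a weak equivalence. \qed

\section{From soft diffeomorphisms to symplectomorphisms}\label{sec:soft}

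\begin{definition}
A diffeomorphism $f\in\Dc$ is \emph{soft} if it preserves the class $[\Sigma]$
and $f^*\omega$ is positive on each fiber of $E\to\Sigma$.
\end{definition}

\begin{proposition}\label{soft}
Let $f_b$, $b\in B$, be a family of soft diffeomorphisms. There is a homotopy
$f_{b,t}\in\Dc$ with $f_{b,0}=f_b$ and $f_{b,1}\in\Sc$, such that:
\begin{enumerate}
\item If $f_b(\Sigma)\in\cE$, then $f_{b,t}(\Sigma)\in\cE$ for all $t$.
\item The map $f_b^{-1}f_{b,1}$ is the same for all $b$ with $f_b\in\Sc$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\tau_b=f_b^*\omega\in\Omega$, and choose $a\in(0,1)$ so that
$\tau_b=\omega$ on $\{\mu\ge a\}$. Let $h\colon[0,1)\to[0,1)$ be smooth and
nondecreasing, with $h=0$ on $[0,a]$ and $h(\mu)=\mu$ near 1. The form
\[ \eta=\pi^*\sigma+d\bigl(h(\mu)\alpha\bigr)
      =h'(\mu)\,d\mu\wedge\alpha+\bigl(1-h(\mu)\bigr)\pi^*\sigma \]
lies in $\Omega$. We claim that for small $\varepsilon>0$ the three line
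segments
\begin{equation}\label{path}
\tau_b\ \longrightarrow\ \varepsilon\tau_b+(1-\varepsilon)\eta
\ \longrightarrow\ \varepsilon\omega+(1-\varepsilon)\eta
\ \longrightarrow\ \omega
\end{equation}
consist of symplectic forms. Each form on them can be written
$\rho=s\tau+(1-s)\eta$, where $\varepsilon\le s\le1$ and $\tau$ is a convex
combination of $\tau_b$ and $\omega$.

Where $\mu\ge a$ we have $\tau=\omega$. There $\rho$ is a combination of
$d\mu\wedge\alpha$ and $\pi^*\sigma$ with positive coefficients, and so is
symplectic. On the compact set $\{\mu\le a\}$ we have $\eta=\pi^*\sigma$, and
\[ \rho\wedge\rho
 =s\bigl(s\,\tau\wedge\tau+2(1-s)\,\tau\wedge\pi^*\sigma\bigr). \]
Here $\tau\wedge\pi^*\sigma>0$, because $\tau$ is positive on the fibers. On
the first and third segments $\tau$ is $\tau_b$ or $\omega$, so
$\tau\wedge\tau>0$ too. On the second segment $s=\varepsilon$, and by
compactness the expression is positive for all $b$ once $\varepsilon$ is small.
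This proves the claim.

Let $\tau_{b,t}$ run through \eqref{path}, spending time $1/3$ on each segment.
Take $\psi_{b,t}$ from Lemma \ref{moser} and set $f_{b,t}=f_b\psi_{b,t}^{-1}$.
Then $f_{b,t}^*\omega=\tau_{b,t}$, so $f_{b,1}\in\Sc$.

If $f_b(\Sigma)\in\cE$, then $\tau_b|_\Sigma$ is nowhere zero and has integral
$k$, so it is positive. As $\eta$ and $\omega$ both restrict to $\sigma$, every
$\tau_{b,t}$ is positive on $\Sigma$. This gives (1). If $f_b\in\Sc$ then
$\tau_b=\omega$, so the path \eqref{path} is the same for all such $b$. This
gives (2).
\end{proof}

\section{$J$--holomorphic spheres in the compactification}\label{sec:curves}

Fix a complex structure on $\Sigma$ compatible with $\sigma$. Let $J_0$ be the
almost complex structure on $X$ which is the lift of this one on the horizontal
distribution, and is standard on the fibers. The fibers and $Z$ are
$J_0$--holomorphic, and by \eqref{omega} $J_0$ is compatible with $\omega$ on
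$E$.

\begin{definition}
A smooth family $J_b$, $b\in B$, of almost complex structures on $X$ is
\emph{admissible} if its members are compatible with $\omega$ on $E$ and equal
to $J_0$ near $Z$, and its member at $b=0$ is $J_0$.
\end{definition}

For small $\varepsilon>0$ the symplectic form $\omega+\varepsilon\pi^*\sigma$
on $X$ tames all members of an admissible family. This follows from
\eqref{omega} near $Z$, and from compactness elsewhere. We may therefore use
the following facts, which hold for any smooth compact family of tame almost
complex structures on a closed symplectic 4--manifold.

\begin{enumerate}
\item[(a)] \emph{Compactness} \cite{Gromov}, \cite[Chapter 5]{MS}. A sequence
of $J_{b_i}$--holomorphic spheres in a fixed nonzero class, with $b_i\to b$,
has a subsequence converging to a stable $J_b$--holomorphic map of genus 0 in
that class. If the limit has just one nonconstant component, the convergence
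is smooth after reparametrization.
\item[(b)] \emph{Positivity and adjunction} \cite[Section 2.6]{MS}. Each common
point of two distinct connected simple holomorphic curves contributes at least
1 to their intersection number, and exactly 1 only if it is a transverse
intersection. A simple sphere $C$ satisfies $C\cdot C-c_1(C)+2\ge0$, with
equality if and only if it is embedded.
\item[(c)] \emph{Automatic transversality} \cite{HLS},
\cite[Chapter 2]{Wendl}. An embedded $J_b$--holomorphic sphere of square 0 is
regular. The nearby holomorphic spheres form a smooth foliation of a
neighborhood of it. They persist when $b$ varies, and locally have holomorphic
parametrizations depending smoothly on $b$ and on the leaf.
\end{enumerate}

\begin{lemma}\label{ruling}
Let $J_b$ be admissible. For each $(b,z)\in B\times\Sigma$ there is a unique
$J_b$--holomorphic sphere $C_{b,z}$ in class $F$ through $\infty_z$. It is
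embedded, and it meets $Z$ only at $\infty_z$, transversally. The spheres
$\{b\}\times C_{b,z}$ are the fibers of a smooth bundle
$B\times X\to B\times\Sigma$.
\end{lemma}

\begin{proof}
Consider a stable $J_b$--holomorphic map of genus 0 in class $F$. A nonconstant
component lying in $Z$ represents a positive multiple of $Z$, and has
$\omega$--area 0. The $\omega$--area of any other nonconstant component is a
positive integer. Since $\omega(F)=1$, there is exactly one component $C$ of
the latter kind. It is simple, and its class is $F-mZ$ with $m\ge0$. From
$c_1(F)=2$ and $c_1(Z)=\chi(\Sigma)-k$ we get
\[ 0\le C\cdot C-c_1(C)+2=-m\bigl(km+k+2-\chi(\Sigma)\bigr). \]
As $k>0$ and $\chi(\Sigma)\le 2$, this forces $m=0$. So $C$ is the only
nonconstant component, and it is embedded.

Let $\mathcal{M}$ be the space of triples $(b,C,x)$, where $C$ is a
$J_b$--holomorphic sphere in class $F$ and $x\in C$. It is compact by (a). By
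(c) it is a manifold, and $(b,C,x)\mapsto(b,x)$ is a local diffeomorphism to
$B\times X$. This map is injective by (b), since $F\cdot F=0$. Its image is
open and closed and contains $\{0\}\times X$, so it is a diffeomorphism.
Finally $F\cdot Z=1$, so by (b) each sphere meets $Z$ once, transversally. This
identifies the space of pairs $(b,C)$ with $B\times\Sigma$.
\end{proof}

\subsection{Parametrizing the ruling}

\begin{proposition}[Parametrized rulings]\label{param}
Let $J_b$, $b\in B$, be admissible, and let $S_b\in\cE$, $b\in\partial B$, be a
smooth family such that $S_b$ is $J_b$--holomorphic. Then there is a family of
soft diffeomorphisms $f_b$, $b\in B$, with the following properties.
\begin{enumerate}
\item $f_b(\Sigma)=S_b$ for $b\in\partial B$.
\item If $J_b=(g_b)_*J_0$ and $S_b=g_b(\Sigma)$ for a family $g_b\in\Sc$,
$b\in\partial B$, then $f_b=g_b$ for $b\in\partial B$.
\end{enumerate}
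\end{proposition}

\begin{proof}
\emph{Normalized parametrizations.} Call a biholomorphism
$u\colon X_z\to C_{b,z}$ \emph{normalized} if
\[ u(\infty_z)=\infty_z\qquad\text{and}\qquad
   du(\xi)\equiv\xi \pmod{TZ}\quad\text{for }\xi\in T_{\infty_z}X_z. \]
The tangent lines of $X_z$ and $C_{b,z}$ at $\infty_z$ both map isomorphically
and complex linearly onto $TX/TZ$. So normalized maps exist, and they are
unique up to the translations of $N_z$. Thus each point of $C_{b,z}\setminus Z$
is $u(0)$ for exactly one normalized $u$. This $u$ depends smoothly on $b$ and
on the point, since it is obtained from the local parametrizations in (c) by a
smoothly varying M\"obius transformation.

The curves $C_{b,z}\setminus Z$ therefore form a smooth bundle of affine
complex lines over $B\times\Sigma$. For $b\in\partial B$ the curve $S_b$ misses
$Z$ and has $S_b\cdot F=1$, so by (b) it meets each $C_{b,z}\setminus Z$ once,
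transversally. This defines a smooth section of the affine bundle over
$\partial B\times\Sigma$. Extend it by a partition of unity to a section $s$
over $B\times\Sigma$.

Define $\Phi_b\colon X\to X$ to be, on each $X_z$, the normalized map with
$u(0)=s(b,z)$. It is a map of smooth sphere bundles over $\Sigma$ and a
diffeomorphism on each fiber, hence a diffeomorphism. It fixes $Z$ pointwise
and induces the identity on $TX/TZ$ along $Z$. It preserves the classes $F$ and
$Z$, and so $[\Sigma]$. It is $J_b$--holomorphic on the fibers, so
$\Phi_b^*\omega$ is positive on the fibers of $E$. For $b\in\partial B$ we have
$\Phi_b(\Sigma)=S_b$. In the situation of (2), $g_b|_{X_z}$ is a normalized
parametrization of $C_{b,z}$ taking $0$ into $S_b$, and so $\Phi_b=g_b$.

\medskip
\emph{Cutting off near $Z$.} It remains to make $\Phi_b$ the identity near $Z$.
Cover $Z$ by finitely many charts $(z,w)$, where $w=1/v$ in a unitary
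trivialization of $N$. The function $|w|$ does not depend on the chart. By the
normalization,
\begin{equation}\label{taylor}
\Phi_b(z,w)=\bigl(z+O(|w|),\ w+O(|w|^2)\bigr).
\end{equation}
Fix a Riemannian metric on $X$, and write $\Phi_b(x)=\exp_x\xi_b(x)$ near $Z$,
with $\xi_b=0$ on $Z$. In a chart $\exp_x\xi=x+\xi+O(|\xi|^2)$. Hence the maps
$x\mapsto\exp_x(t\xi_b(x))$, $t\in[0,1]$, also have the form \eqref{taylor}.
The remainders are smooth in $(b,t,z,w)$, so differentiating them in $t$ or $z$
does not lower their order of vanishing at $w=0$.

Let $\beta\colon\mathbb{R}\to[0,1]$ be smooth, equal to 0 on $(-\infty,1/2]$
and to 1 on $[1,\infty)$. For small $\delta>0$ put
\[ f_b(x)=\exp_x\bigl(\beta(|w|/\delta)\,\xi_b(x)\bigr)
   \qquad\text{for } |w|\le\delta, \]
and $f_b=\Phi_b$ elsewhere. The function $\beta(|w|/\delta)$ is independent of
$z$ and has derivative $O(1/\delta)$. So on $\{|w|\le\delta\}$, uniformly in
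$b$, the Jacobian matrix in the variables $(z,w)$ is
\[ Df_b=\begin{pmatrix} I+O(\delta)&O(1)\\ O(\delta^2)&I+O(\delta)
        \end{pmatrix}. \]
Its determinant is $1+O(\delta)$. For small $\delta$, then, $f_b$ is a local
diffeomorphism of $X$ homotopic to $\Phi_b$. It is a covering of degree one,
that is, a diffeomorphism. It is the identity near $Z$, so $f_b\in\Dc$.

The entry $O(1)$ does no harm, because $TZ$ is the kernel of $\omega$.
Precisely, with $w=w_1+iw_2$ we have $\omega=c\,dw_1\wedge dw_2+O(|w|)$ for a
constant $c>0$, and therefore
\[ f_b^*\omega(\partial_{w_1},\partial_{w_2})=c+O(\delta)>0
   \qquad\text{for } |w|\le\delta. \]
Thus $f_b$ is soft. It agrees with $\Phi_b$ on $\Sigma$, which gives (1). For
(2), take $\delta$ so small that each $g_b$ is the identity on
$\{|w|\le\delta\}$.
\end{proof}

\section{Filling spheres: Proof of contractibility}\label{sec:proof}

We now prove Proposition \ref{disc}. The given families over $\partial B$ may
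be assumed smooth (see the Appendix).

Recall the polar decomposition. A Riemannian metric $G$ on $E$ determines the
$\omega$--compatible almost complex structure $J(G)=A(-A^2)^{-1/2}$, where
$\omega=G(A\,\cdot,\cdot)$. If $G=\omega(\cdot,J\cdot)$ with $J$ compatible,
then $J(G)=J$. Let $G_0=\omega(\cdot,J_0\cdot)$. A smooth family of metrics
$G_b$, $b\in\partial B$, equal to $G_0$ outside a compact set, extends over $B$
by convex interpolation with $G_0$. So the structures $J(G_b)$ extend to an
admissible family.

\subsection{$\Sc$ is contractible}

Let $g_b\in\Sc$, $b\in\partial B$. Using the metrics $(g_b)_*G_0$, extend the
structures $(g_b)_*J_0$ to an admissible family. Proposition \ref{param}, with
$S_b=g_b(\Sigma)$, extends $g_b$ to a family of soft diffeomorphisms $f_b$,
$b\in B$. Proposition \ref{soft} gives a family $f_{b,1}\in\Sc$, $b\in B$, with
$f_{b,1}=g_b\gamma$ on $\partial B$ for a single $\gamma$. Necessarily
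$\gamma\in\Sc$, and $f_{b,1}\gamma^{-1}$ is the required extension.

\subsection{$\cE$ is contractible}

Let $S_b\in\cE$, $b\in\partial B$. By a partition of unity, choose a smooth
family of metrics $G_b$, equal to $G_0$ outside a compact set, for which $TS_b$
is perpendicular to its $\omega$--orthogonal complement. The corresponding
operator $A$ preserves $TS_b$, so $S_b$ is $J(G_b)$--holomorphic. Extend these
structures to an admissible family, and apply Propositions \ref{param} and
\ref{soft}. For $b\in\partial B$ the surfaces $f_{b,t}(\Sigma)$ form a homotopy
in $\cE$ from $S_b$ to $f_{b,1}(\Sigma)$. The latter family is defined, and
lies in $\cE$, for all $b\in B$.

This proves Proposition \ref{disc}, and with it Theorems \ref{main} and
\ref{smooth}. \qed

\begin{remark}
The group $\Sc$ acts transitively on $\cE$. Indeed, join $\Sigma$ to a given
surface by a smooth path $S_t\in\cE$, and let $\nu_t$ be its velocity, taken
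$\omega$--orthogonal to $S_t$. The path is generated by any smooth compactly
supported Hamiltonian $H_t$ on $E$ which vanishes on $S_t$ and has differential
$\omega(\nu_t,\cdot)$ along it. Hence the vertices of $\LE$ form a single orbit
of $\cS$. Also, every surface occurring in $\LE$ or $\LEsm$ is symplectomorphic
to $\Sigma$, so adding this requirement to the definitions, as in
\cite{Coffey}, changes nothing.
\end{remark}

\section{Appendix}

\subsection{Moser's theorem with compact supports}

\begin{proof}[Proof of Lemma \ref{moser}]
Choose $a\in(0,1)$ so that all the given forms equal $\omega$ on the
neighborhood $V=\{\mu>a\}$ of $Z$. Let $\tau,\tau'\in\Omega$ equal $\omega$ on
$V$. Then $\tau'-\tau$ is a closed form on $X$ with integral 0 over $Z$ and
over $\Sigma$. These classes span $H_2(X;\mathbb{R})$, so it is exact. Let
$\theta$ be its coexact primitive for a fixed metric on $X$.

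The form $\theta$ is closed on $V$, and $V$ retracts onto $Z\cong\Sigma$. So on
$V$ we have $\theta-\pi^*(\theta|_Z)=du$ for a unique function $u$ vanishing on
$Z$. Fix a function $\beta$ supported in $V$ and equal to 1 near $Z$. Then
\[ \theta-\pi^*(\theta|_Z)-d(\beta u) \]
is a primitive of $\tau'-\tau$, supported in a fixed compact subset of $E$, and
it depends linearly and continuously on $\tau'-\tau$.

If the segment from $\tau$ to $\tau'$ consists of symplectic forms, Moser's
equation with this primitive yields $\Psi(\tau,\tau')\in\Dc$ pulling $\tau'$
back to $\tau$. The map $\Psi$ is continuous, takes smooth families to smooth
families, and satisfies $\Psi(\tau,\tau)=\id$. For large $n$, the segments
between consecutive forms $\tau^j=\tau_{b,jt/n}$, $0\le j\le n$, are symplectic
for all $b$ and $t$. Put
\[ \psi_{b,t}=\Psi(\tau^{n-1},\tau^n)\circ\dots\circ\Psi(\tau^0,\tau^1).
\qedhere \]
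\end{proof}

\subsection{Smoothing of families}

A family over $\partial B$ in $\cE$ or in $\Sc$ is homotopic to a smooth one.
For $\cE$ this is ordinary smooth approximation, since $\cE$ is open among the
closed submanifolds of $E$. Given a family in $\Sc$, choose a $C^1$--small
homotopy $g_{b,t}$ in $\Dc$ from it to a smooth family. Then
$g_{b,t}\circ\Psi(\omega,g_{b,t}^*\omega)$ is a homotopy in $\Sc$ from the given
family to a smooth one.

\end{document}
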